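\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\CP}{\mathbb{C}\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}

\begin{document}
\title{On positive orthogonal bisectional curvature\\
and the divisibility of the first Chern class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section{Introduction}

The Frankel conjecture singles out $\CP^n$ among compact K\"ahler
manifolds by the positivity of its bisectional curvature. Mori
\cite{Mori} proved it using rational curves, and Siu and Yau \cite{SY}
using energy minimizing spheres. The conclusion survives when one only
assumes \emph{positive orthogonal bisectional curvature}:
\[
R(V,\bar V,X,\bar X)>0\qquad
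\text{for all nonzero } V,X\in T^{1,0}_xM \text{ with } V\perp X .
\]
This is the main theorem of X.~X.~Chen \cite[Theorem 1.8]{Chen}, who
assumed also that $M$ is irreducible, that $c_1(M)>0$, and that the
K\"ahler--Ricci flow preserves the condition. With Perelman's estimates
he showed that the flow reaches positive bisectional curvature, and he
then applied the Frankel conjecture. Gu and Zhang \cite{GZ} removed the
extra assumptions for $n\ge2$. See also Wilking \cite{W}, and see
\cite{CST} for a flow proof of the Frankel conjecture itself.

Chen asked for a direct proof, and Feng, Liu and Wan \cite{FLW} gave one
by following Siu and Yau. They show that $b_2(M)=1$ and that a generator
of $H_2(M,\ZZ)$ modulo torsion is represented by a \emph{single}
holomorphic sphere. Minimizing the energy only gives a sum of
holomorphic and antiholomorphic spheres, so the main difficulty is to
exclude a sum with several terms. For this they rely on the last part of
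\cite{SY}, where two of the spheres are deformed until they touch and
are then joined by a surgery that lowers the energy. One can also follow
Mori: produce a rational curve, in characteristic $p$ or analytically
\cite{DGX}, and reconstruct $M$ from the family of minimal rational
curves through a point \cite{Mori,CMSB}.

In this paper we show that neither the surgery nor the reconstruction is
needed. By a theorem of Kobayashi and Ochiai, it is enough that $n+1$
\emph{divide} $c_1(M)$. Unlike an inequality, divisibility passes to
sums and differences, so it can be checked on any set of generators of
$H_2(M,\ZZ)$, and antiholomorphic spheres do no harm. Energy
minimization shows that rational curves generate. The curvature forces
each of them to have degree at least $n+1$, and any of larger degree
breaks. Hence all degrees are multiples of $n+1$.

\medskip

Throughout, $M$ is a compact connected K\"ahler manifold of complex
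dimension $n$. The \emph{degree} of a smooth map $f:\CP^1\to M$ is
$d(f)=\int f^*c_1(M)$. We call $f$ a \emph{minimizer} if it has least
energy in its homotopy class, and a \emph{rational curve} if it is
holomorphic and nonconstant. We begin with the two facts about degrees.

\begin{theo}\label{th:lower}
Let $M$ have positive orthogonal bisectional curvature. Then every
minimizer is holomorphic or antiholomorphic, and every rational curve
has degree at least $n+1$.
\end{theo}

\begin{theo}\label{th:break}
Let $M$ be projective. Then a rational curve of degree at least $n+2$ is
homologous to a sum of two or more rational curves.
\end{theo}

\begin{rem}
Theorem \ref{th:lower} is due to Siu and Yau for positive bisectional
curvature. In the present form it is in \cite{FLW}, after Seaman
\cite{Sea}, and the orthogonality it rests on was noticed by Siu
\cite{Siu} and Futaki \cite{Fut}. We obtain its two assertions from one
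computation. Theorem \ref{th:break} is Mori's bend-and-break lemma
\cite{Mori}. It is an elementary fact about ruled surfaces and involves
no reduction modulo $p$.
\end{rem}

From these we deduce Chen's theorem, with no hypothesis on
irreducibility or on the flow.

\begin{theo}\label{th:main}
If $M$ has positive orthogonal bisectional curvature and $c_1(M)>0$,
then $M$ is biholomorphic to $\CP^n$.
\end{theo}

A Bochner formula then gives the form of the theorem found in
\cite{GZ,FLW}, together with the second case of
\cite[Theorem 1.9]{Chen}.

\begin{theo}\label{th:general}
If $n\geq2$ and $M$ has positive orthogonal bisectional curvature, or
$2$-positive traceless bisectional curvature, then $M$ is biholomorphic
to $\CP^n$.
\end{theo}

The ingredients are classical. What is new, to our knowledge, is the
divisibility argument that joins them in Section \ref{sec:main}. Beyond
textbook material we quote one result, the existence theorem of Sacks
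and Uhlenbeck, which holds on every compact Riemannian manifold and is
also the starting point of \cite{SY,FLW}. We include the standard short
proofs of Theorem \ref{th:break} and of the Kobayashi--Ochiai theorem,
so that the whole argument can be read here.

\section{The degree of a sphere}

\subsection{On the degree of a minimizer}

This subsection proves Theorem \ref{th:lower}. We write
$\langle A,B\rangle=g(A,\bar B)$,
$R(A,B)=[\nabla_A,\nabla_B]-\nabla_{[A,B]}$ and
$R(V,\bar V,X,\bar X)=\langle R(V,\bar V)X,X\rangle$. For a map $F$ into
$M$ and a coordinate $a$ on its domain, $F_a$ denotes the $(1,0)$ part
of $F_*\p_a$. Since $M$ is K\"ahler, $\nabla_aF_b=\nabla_bF_a$.

\begin{proof}
Let $z=x+iy$ be the affine coordinate on $\CP^1$. Functions are
integrated against $dx\,dy$; in each case below the product is a smooth
$2$-form on the whole sphere. If $\omega$ is the K\"ahler form, the
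energy of $f$ is
\[
\frac12\int|df|^2=4\int|f_z|^2-\int f^*\omega
=4\int|f_{\bar z}|^2+\int f^*\omega .
\]
Since $\int f^*\omega$ is a homotopy invariant, every rational curve is
a minimizer, and every minimizer also minimizes $\int|f_z|^2$ in its
class.

Let $f$ be a minimizer and $V$ a smooth section of $E=f^*T^{1,0}M$. For
$t\in\mathbb C$ put $F(z,t)=\exp_{f(z)}(tV+\bar t\,\bar V)$. Real lines
through $t=0$ are mapped to geodesics, so at $t=0$ we have $F_t=V$,
$F_{\bar t}=0$ and $\nabla_tF_{\bar t}=0$. Hence, at $t=0$,
\[
\nabla_tF_z=\nabla_zV,\qquad \nabla_{\bar t}F_z=0,\qquad
\nabla_t\nabla_{\bar t}F_z
=\nabla_z\nabla_tF_{\bar t}+R(V,f_*\p_z)F_{\bar t}=0,
\]
and therefore $\nabla_{\bar t}\nabla_tF_z=-R(V,\bar V)f_z$. This gives
\[
\p_t|F_z|^2\big|_{t=0}=\langle\nabla_zV,f_z\rangle,\qquad
\p_{\bar t}\p_t|F_z|^2\big|_{t=0}
=|\nabla_zV|^2-R(V,\bar V,f_z,\overline{f_z}).
\]
By minimality, for every $V$ the first expression has integral zero and
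the second has nonnegative integral. Thus
\begin{equation}\label{eq:stable}
\nabla_{\bar z}f_z=0,\qquad
\int R(V,\bar V,f_z,\overline{f_z})\le\int|\nabla_zV|^2 .
\end{equation}

Give $E$ the holomorphic structure defined by $\nabla_{\bar z}$. By
Grothendieck's splitting theorem,
$E\cong\cO(a_1)\oplus\dots\oplus\cO(a_n)$, and $d(f)=\sum a_j$. Suppose
that $f_z\not\equiv0$. By \eqref{eq:stable}, $f_z\,dz$ is a nonzero
holomorphic map from $T\CP^1=\cO(2)$ to $E$. So some $a_j$ is at
least $2$.

We claim that every $a_j$ is at least $1$. Otherwise $E^*$ has a nonzero
holomorphic section $\xi$. Write $\xi=\langle\,\cdot\,,V\rangle$; that
$\xi$ is holomorphic means $\nabla_zV=0$. Now $\xi(f_z)\,dz$ is a
holomorphic $1$-form on $\CP^1$, so it vanishes, and $V\perp f_z$
everywhere. Hence $R(V,\bar V,f_z,\overline{f_z})>0$ away from the
finitely many zeros of $\xi$ and $f_z$. This contradicts
\eqref{eq:stable}.

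We have shown that $f_z\not\equiv0$ implies $d(f)\ge n+1$. Applying this
to the minimizer $z\mapsto f(\bar z)$, we see that
$f_{\bar z}\not\equiv0$ implies $d(f)\le-(n+1)$. The two inequalities
cannot both hold, and the theorem follows.
\end{proof}

\subsection{On rational curves of large degree}

Next we recall the proof of Theorem \ref{th:break}. It uses the usual
dimension count of deformation theory: the scheme of morphisms
$\CP^1\to M$ that agree with $f$ at $0$ and $\infty$ has dimension at
least
\begin{equation}\label{eq:dim}
\chi\bigl(f^*T^{1,0}M\otimes\cO(-2)\bigr)=d(f)-n
\end{equation}
at the point $f$. See \cite[Section II.1]{Kol} or
\cite[Section 4]{Deb}.

\begin{proof}
A multiple cover is already homologous to a sum of the required kind. So
assume that $f$ is birational onto its image, and choose the coordinate
so that $f(0)\ne f(\infty)$. The reparametrizations of $f$ with the same
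values at $0$ and $\infty$ form a set of dimension one, while
\eqref{eq:dim} is at least two. Hence $f$ belongs to an algebraic family
$\Phi:B_0\times\CP^1\to M$, over a smooth connected curve $B_0$, whose
image has dimension two and which maps $B_0\times\{0\}$ to $f(0)$ and
$B_0\times\{\infty\}$ to $f(\infty)$.

Let $B$ be the smooth compactification of $B_0$. Blow up points of
$B\times\CP^1$ until $\Phi$ extends to a morphism. Then blow down
$(-1)$-curves that lie in fibres over $B$ and on which $\Phi$ is
constant, until none is left. We obtain a smooth projective surface
$S\to B$, all of whose fibre components are rational, and a morphism
$\Phi:S\to M$.

Let $\Sigma_0,\Sigma_\infty\subset S$ be the closures of
$B_0\times\{0\}$ and $B_0\times\{\infty\}$, and let $H$ be the pullback
by $\Phi$ of an ample class. Then $H^2>0$. Since $\Phi$ contracts
$\Sigma_0$ and $\Sigma_\infty$ to distinct points, the three classes
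$H,\Sigma_0,\Sigma_\infty$ are mutually orthogonal. By the Hodge index
theorem $\Sigma_0^2<0$ and $\Sigma_\infty^2<0$, so $b_2(S)\geq3$. But
$b_2(B\times\CP^1)=2$, and each blow-up or blow-down changes $b_2$ and
the number of components of one fibre by the same amount. So some fibre
$\sum m_jC_j$ is reducible.

Its components have $C_j^2<0$. By adjunction $-K_S\cdot C_j\le1$, with
equality only for $(-1)$-curves, whereas
$\sum m_j(-K_S\cdot C_j)=2$, as for a smooth fibre. Thus the fibre
contains at least two $(-1)$-curves, counted with multiplicity, and by
construction $\Phi$ is nonconstant on them. Dropping the contracted
components from $[f]=\sum m_j\Phi_*[C_j]$ gives the required sum.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:main}

We use the following existence theorem \cite[Theorem 5.5]{SU}.

\begin{lem}[Sacks--Uhlenbeck]\label{lem:SU}
Let $N$ be a compact simply connected Riemannian manifold. Then
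$\pi_2(N)$ is generated by the classes of smooth maps $S^2\to N$ that
have least energy in their homotopy class.
\end{lem}

\begin{proof}[Proof of Theorem \ref{th:main}]
A compact Riemann surface with $c_1>0$ is $\CP^1$, so let $n\ge2$.

\medskip
{\bf Step 1. We may assume that $M$ is simply connected.}
This is Myers' argument (compare \cite{NZ}). Let $\delta>0$ be the
minimum of the bisectional curvature on orthonormal pairs. In the
universal cover $\widetilde M$, take a minimizing geodesic of length
$\ell$, with arclength $s$ and unit tangent $u$. Choose a parallel unit
field $v$ orthogonal to $u$ and $Ju$. The sum of sectional curvatures
$K(u,v)+K(u,Jv)$ is an orthogonal bisectional curvature, so it is at
least $\delta$. Adding the second variations of length along
$\sin(\pi s/\ell)\,v$ and $\sin(\pi s/\ell)\,Jv$ gives
$\delta\ell^2\le2\pi^2$. So $\widetilde M$ is compact, and it inherits
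the hypotheses. If $\widetilde M\cong\CP^n$, then $M=\widetilde M$,
because every automorphism of $\CP^n$ has a fixed point.

\medskip
{\bf Step 2. The class $c_1(M)$ is divisible by $n+1$.}
Since $c_1(M)>0$, the manifold is projective. We show by induction on
the degree that $n+1$ divides the degree of every rational curve $f$. By
Theorem \ref{th:lower}, $d(f)\ge n+1$. If the inequality is strict,
Theorem \ref{th:break} writes $d(f)$ as a sum of two or more degrees of
rational curves. These are positive, hence smaller than $d(f)$, and the
induction applies to them.

By Lemma \ref{lem:SU} and the Hurewicz theorem, nonconstant minimizers
generate $H_2(M,\ZZ)$. By Theorem \ref{th:lower}, each of them is a
rational curve up to orientation. So all values of $c_1(M)$ on
$H_2(M,\ZZ)$ are multiples of $n+1$. As $M$ is simply connected,
$H^2(M,\ZZ)=\mathrm{Hom}(H_2(M,\ZZ),\ZZ)$, and therefore
$c_1(M)\in(n+1)H^2(M,\ZZ)$.

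\medskip
The next lemma completes the proof.
\end{proof}

\begin{lem}[Kobayashi--Ochiai \cite{KO}]
If $c_1(M)$ is positive and is divisible by $n+1$ in $H^2(M,\ZZ)$, then
$M$ is biholomorphic to $\CP^n$.
\end{lem}

\begin{proof}
By Kodaira vanishing $H^1(M,\cO)=H^2(M,\cO)=0$. So
$\mathrm{Pic}(M)=H^2(M,\ZZ)$, and $K_M^{-1}=L^{n+1}$ for an ample line
bundle $L$. Kodaira vanishing also gives $\chi(L^k)=h^0(L^k)$ for
$k\geq-n$. Thus $\chi(L^k)$, a polynomial of degree $n$ in $k$, vanishes
at $k=-1,\dots,-n$ and equals $1$ at $k=0$. It must be $\binom{k+n}{n}$.
Hence $h^0(L)=n+1$ and, by Riemann--Roch, $c_1(L)^n=1$.

Let $s_1,\dots,s_{n+1}$ be any basis of $H^0(M,L)$, and let $Z_j$ be the
subscheme $s_1=\dots=s_j=0$. We claim, for $0\le j\le n$, that $Z_j$ is
reduced and irreducible of dimension $n-j$, and that the sections of $L$
vanishing on it are spanned by $s_1,\dots,s_j$. This is clear for
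$Z_0=M$. If it holds for some $j<n$, then $Z_{j+1}$ is a Cartier divisor
in $Z_j$, and its degree with respect to $L$ is $c_1(L)^n=1$. So it is
irreducible and generically reduced. Being a complete intersection, it
has no embedded components, and so it is reduced. If a section $s$
vanishes on $Z_{j+1}$, then $s/s_{j+1}$ is regular on $Z_j$, hence equal
to a constant $c$, and $s-cs_{j+1}$ vanishes on $Z_j$. This proves the
claim.

The case $j=n$ says that any $n$ independent sections have exactly one
common zero, and that this zero is not a base point of $L$. So the
sections of $L$ define a holomorphic bijection $M\to\CP^n$, which is a
biholomorphism.
\end{proof}

\section{Proof of Theorem \ref{th:general}}

\begin{proof}
{\bf Case 1.} Suppose that the orthogonal bisectional curvature is
positive. Step 1 above did not use $c_1(M)>0$, so we may assume that $M$
is simply connected. By Theorem \ref{th:main}, it is enough to prove
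that $c_1(M)>0$.

We use the Bochner formula of Bishop and Goldberg \cite{BG}, as is done
in \cite{FLW}. Let $\alpha$ be the harmonic real $(1,1)$-form in
$c_1(M)$. In a unitary frame,
$\nabla_k\alpha_{i\bar j}=\nabla_i\alpha_{k\bar j}$ and
$\sum_k\nabla_{\bar k}\alpha_{k\bar j}=0$. At a point where
$\alpha_{i\bar j}=\lambda_i\delta_{ij}$, it follows that
\[
\sum_k\nabla_{\bar k}\nabla_k\alpha_{i\bar i}
=\sum_k[\nabla_{\bar k},\nabla_i]\alpha_{k\bar i}
=\sum_kR_{i\bar ik\bar k}(\lambda_i-\lambda_k).
\]
Pairing with $\alpha$ and integrating by parts, we get
\[
\int_M\Bigl(|\nabla^{1,0}\alpha|^2
+\sum_{i<k}R_{i\bar ik\bar k}(\lambda_i-\lambda_k)^2\Bigr)\,\omega^n=0 .
\]
So $\alpha=\lambda\omega$ for a constant $\lambda$. Since $[\omega]\ne0$,
we have $\pi_2(M)=H_2(M,\ZZ)\neq0$. Lemma \ref{lem:SU} and Theorem
\ref{th:lower} then provide a rational curve $f$, and
$\lambda\int f^*\omega=d(f)>0$. Hence $\lambda>0$.

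\medskip
{\bf Case 2.} Suppose that the traceless bisectional curvature is
$2$-positive. This means that the two lowest eigenvalues of the form
$Q(A)=\sum R_{i\bar jk\bar l}A^{i\bar j}A^{k\bar l}$ on traceless
Hermitian matrices have positive sum. Chen and Li observed that this
implies the hypothesis of Case 1 (see \cite[Section 1]{Chen}). Indeed,
for orthonormal $e_1,e_2$, the traceless Hermitian matrices
\[
A_1=e_1\otimes\bar e_2+e_2\otimes\bar e_1,\qquad
A_2=\sqrt{-1}\,(e_1\otimes\bar e_2-e_2\otimes\bar e_1)
\]
are orthogonal and have equal norms. Therefore
$4R_{1\bar12\bar2}=Q(A_1)+Q(A_2)>0$.
\end{proof}

\section{Future problems}

The argument leaves two questions.
\begin{enumerate}
\item Lemma \ref{lem:SU} is the only use of nonlinear analysis. Since
$\pi_2(M)$ is the fundamental group of the based loop space, can it be
replaced by a variational problem for closed curves?
\item Can divisibility also shorten the classification of manifolds with
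nonnegative orthogonal bisectional curvature in \cite{GZ}? Our proof of
Theorem \ref{th:lower} needs strict positivity.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{BG} R.~L. Bishop and S.~I. Goldberg, On the second cohomology
group of a Kaehler manifold of positive curvature,
\emph{Proc. Amer. Math. Soc.} 16 (1965), 119--122.

\bibitem{Chen} X.~X. Chen, On K\"ahler manifolds with positive
orthogonal bisectional curvature, \emph{Adv. Math.} 215 (2007),
427--445. Theorem numbers refer to arXiv:math/0606229.

\bibitem{CST} X.~X. Chen, S. Sun and G. Tian, A note on K\"ahler--Ricci
soliton, arXiv:0806.2848.

\bibitem{CMSB} K. Cho, Y. Miyaoka and N.~I. Shepherd-Barron,
Characterizations of projective space and applications to complex
symplectic manifolds, \emph{Adv. Stud. Pure Math.} 35 (2002), 1--88.

\bibitem{Deb} O. Debarre, \emph{Bend and break}, lecture notes,
Grenoble, 2007.

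\bibitem{DGX} Y.-H. Du, B. Guo and S.-Y. Xie, Analytic construction of
rational curves on Fano manifolds, arXiv:2609.11612.

\bibitem{FLW} H. Feng, K. Liu and X. Wan, Compact K\"ahler manifolds
with positive orthogonal bisectional curvature,
\emph{Math. Res. Lett.} 24 (2017), 767--780; arXiv:1710.10240.

\bibitem{Fut} A. Futaki, On compact K\"ahler manifolds with semipositive
bisectional curvature, \emph{J. Fac. Sci. Univ. Tokyo Sect. IA Math.}
28 (1981), 111--125.

\bibitem{GZ} H.-L. Gu and Z.-H. Zhang, An extension of Mok's theorem on
the generalized Frankel conjecture, \emph{Sci. China Math.} 53 (2010),
1253--1264; arXiv:0709.4086.

\bibitem{KO} S. Kobayashi and T. Ochiai, Characterizations of complex
projective spaces and hyperquadrics, \emph{J. Math. Kyoto Univ.} 13
(1973), 31--47.

\bibitem{Kol} J. Koll\'ar, \emph{Rational curves on algebraic
varieties}, Springer, 1996.

\bibitem{Mori} S. Mori, Projective manifolds with ample tangent bundles,
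\emph{Ann. of Math.} 110 (1979), 593--606.

\bibitem{NZ} L. Ni and F. Zheng, Comparison and vanishing theorems for
K\"ahler manifolds, \emph{Calc. Var. Partial Differential Equations} 57
(2018), article 151.

\bibitem{SU} J. Sacks and K. Uhlenbeck, The existence of minimal
immersions of $2$-spheres, \emph{Ann. of Math.} 113 (1981), 1--24.

\bibitem{Sea} W. Seaman, On manifolds with nonnegative curvature on
totally isotropic $2$-planes, \emph{Trans. Amer. Math. Soc.} 338 (1993),
843--855.

\bibitem{Siu} Y.-T. Siu, Curvature characterization of hyperquadrics,
\emph{Duke Math. J.} 47 (1980), 641--654.

\bibitem{SY} Y.-T. Siu and S.-T. Yau, Compact K\"ahler manifolds of
positive bisectional curvature, \emph{Invent. Math.} 59 (1980),
189--204.

\bibitem{W} B. Wilking, A Lie algebraic approach to Ricci flow invariant
curvature conditions and Harnack inequalities,
\emph{J. Reine Angew. Math.} 679 (2013), 223--247.

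\end{thebibliography}
\end{document}
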